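\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\du}{\mathfrak u}
\newcommand{\ee}{\mathfrak e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\sM}{\mathsf M}
\newcommand{\sP}{\mathsf P}
\newcommand{\sB}{\mathsf B}
\newcommand{\sR}{\mathsf R}
\newcommand{\td}{\tilde d}
\newcommand{\tdel}{\tilde\delta}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\Div}{div}

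\begin{document}

\title{Sobolev thresholds for global solutions of 1D cubic defocusing dispersive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ifrim and Tataru conjectured that one dimensional dispersive flows with a cubic defocusing nonlinearity have global dispersive solutions for small, non-localized data. For a dispersion relation with $a''\approx\la\xi\ra^\gamma$ and a nonlinearity of order $\delta$ in each entry, they proved this in part of the semilinear range of $(\gamma,\delta)$, and asked for which $s$ smallness in $H^s$ suffices.

We construct global dispersive solutions in the whole semilinear range. With matching counterexamples, we find the exact threshold for $s$ for all $(\gamma,\delta)$ outside a bounded set, on which our upper and lower bounds differ by at most $1/34$. At critical regularity this gives the optimal range of $\delta$, up to endpoints, when $\gamma\geq 3/10$ or $\gamma\leq -8/5$. In the Schr\"odinger case it replaces $\delta\geq1/3$ by $\delta>1/13$. We also improve the global $L^6_{t,x}$ bound from $\epsilon^{2/3}$ to the optimal size $\epsilon$.
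\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In one space dimension a cubic nonlinearity is not a perturbation of a dispersive flow over long times, however small the data. For localized data this is seen in modified scattering, see e.g.\ \cite{HN}. For data which is only small in a Sobolev space, Ifrim and Tataru \cite{IT1,ITc} conjectured that a defocusing condition is enough to produce global solutions with dispersive decay. They proved this for semilinear and quasilinear Schr\"odinger flows in \cite{IT1,IT3}, and for general dispersion relations in \cite{IT4}, under restrictions on the order of the nonlinearity. Our aim is to remove these restrictions for semilinear problems, and to find how weak the smallness assumption can be.

\subsection{The class of equations}
Following \cite{IT4} we consider
\begin{equation}\label{eq}
i\partial_tu-A(D)u=C(u,\bar u,u),\qquad u(0)=\du_0,\qquad u:\R\times\R\to\mathbb C,
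\end{equation}
where $A$ has a real symbol $a$ and $C$ is a translation invariant trilinear form with symbol $c$. The assumptions are:
\begin{enumerate}
\item[\textbf{(A1)}] $a''(\xi)\approx\la\xi\ra^\gamma$, and $|a^{(j)}(\xi)|\lesssim_j\la\xi\ra^{\gamma+2-j}$ for $j\geq2$.
\item[\textbf{(H1)}] $|\partial^\alpha c(\xi_1,\xi_2,\xi_3)|\lesssim_\alpha\prod\la\xi_j\ra^{\delta-\alpha_j}$.
\item[\textbf{(H2)}] Conservative: $c(\xi,\xi,\xi)$ is real.
\item[\textbf{(H3)}] Defocusing: $c(\xi,\xi,\xi)\gtrsim\la\xi\ra^{3\delta}$.
\end{enumerate}
The bounds on higher derivatives of $a$ are implicit in \cite{IT4}. That paper also requires $\nabla c$ to be real on the diagonal. As in \cite{IMT}, we do not need this. We write
\[
\beta=\gamma+1,\qquad \beta_\pm=\max\{\pm\beta,0\},\qquad s_c=\tfrac12(3\delta-\beta).
\]
The problem is semilinear when $\delta\leq\beta_+$, and $s_c$ is the scaling exponent.

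The main theorem of \cite{IT4} provides global solutions for data of small size $\epsilon$ in $H^{s_c}$, with uniform Sobolev bounds, bilinear $L^2$ bounds and an $L^6$ bound of size $\epsilon^{2/3}$, in the range
\begin{equation}\label{old}
\tfrac13\beta\leq\delta<\beta\quad(\beta>0),\qquad \tfrac23\beta\leq\delta\leq0\quad(\beta<0).
\end{equation}
Question 1 there asks for all triples $(\gamma,\delta,s)$ for which small $H^s$ data yields global solutions. Question 2 concerns $s=s_c$, for which $-\beta_-\leq\delta\leq\beta_+$ is singled out as the natural range.

More recently Ifrim, Martinez and Tataru \cite{IMT} treated $a=\xi^2$, $\delta=0$ and $-\frac12<s<0$. For $s<-\frac13$ they need more regularity of $c$ than (H1). They pose the extension of \eqref{old} below $\delta=\frac13$, for $a=\xi^2$, as an open problem.

\subsection{The main results}
Let $u=\sum u_k$ be the Littlewood--Paley decomposition of Section~\ref{s:not}, with $u_k$ localized near a frequency $\xi^k$ of size $\lambda_k=\la\xi^k\ra$. Set
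\[
a'_k=a'(\xi^k),\qquad V_{kl}=|a'_k-a'_l|+\lambda_k^\beta+\lambda_l^\beta,\qquad u^y=u(\cdot+y),\quad y\in\R^2 .
\]

\begin{definition}
The triple $(\gamma,\delta,s)$ is \emph{admissible} if the following holds for all $a,c$ as above and all sufficiently large $\sigma$. Each $\du_0\in H^\sigma$ with $\|\du_0\|_{H^s}=\epsilon\leq\epsilon_0(a,c,s,\sigma)$ generates a solution $u\in C(\R;H^\sigma)$ of \eqref{eq} which satisfies:
\begin{enumerate}[label=(\roman*)]
\item Uniform Sobolev bounds:
\begin{equation}\label{m1}
\|u\|_{L^\infty H^{s'}}\lesssim\|\du_0\|_{H^{s'}},\qquad s\leq s'\leq\sigma.
\end{equation}
\item Strichartz bounds, for $s'=s_c$ and for each $s'<s$:
\begin{equation}\label{m2}
\|\la D\ra^{s'+\frac\gamma6}u\|_{L^6_{t,x}}\lesssim\epsilon.
\end{equation}
\item Bilinear bounds, for all $k,l,y$ and a sequence with $\|c_k\|_{\ell^2}\lesssim1$:
\begin{equation}\label{m3}
\|\partial_x(u_k\bar u_l^y)\|_{L^2_{t,x}}\lesssim\epsilon^2c_kc_l(\lambda_k\lambda_l)^{-s}(\lambda_k+\lambda_l)V_{kl}^{-\frac12}.
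\end{equation}
\end{enumerate}
\end{definition}
The $H^\sigma$ norm of the data may be arbitrarily large. The bound \eqref{m3} contains the dyadic bilinear bounds of \cite[Theorem 3]{IT4}. Our results involve the exponents
\[
s_1=\delta-\tfrac12\beta_+,\qquad s_2=\delta-\tfrac16\max\{2\beta+1,\beta\},\qquad s_*=\max\{s_c,s_1,s_2\},
\]
as well as
\[
s_3=s_c+\tfrac1{34}\big(|\beta|-(13-4\beta_-)(\delta+\beta_-)\big)\quad(\gamma>-2),\qquad s_3=-\infty\quad(\gamma\leq-2).
\]

\begin{theorem}\label{t:main}
Let $\gamma\in\R$ and $\delta\leq\beta_+$. Assume that $s>\max\{s_1,s_2,s_3\}$, and that $s\geq s_c$, with strict inequality if $\delta=\beta_+$. Then $(\gamma,\delta,s)$ is admissible.
\end{theorem}

\begin{theorem}\label{t:neg}
Assume that $s<s_*$, or that $\gamma>-2$ and $s=s_c=-\frac12$. Then $(\gamma,\delta,s)$ is not admissible. Precisely, for each $a$ as in (A1) there is a symbol $c$ as in (H1)--(H3), real near the diagonal, for which \eqref{m1} or \eqref{m3} fails. If $\gamma\geq-2$ or $s<\max\{s_c,s_1\}$, then \eqref{m1} fails.
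\end{theorem}

To compare the two, note that for $\gamma>-2$ the difference $s_3-s_c$ decreases with $\delta$, while $s_3-s_1$ and $s_3-s_2$ increase. So $s_3-s_*$ is largest at $\delta=\max\{-\beta_-,\gamma/3\}$, where $s_*=s_c$. Evaluating there, and using $s_c-s_1=\frac12(\delta+\beta_-)$, we obtain the following.

\begin{corollary}
In the semilinear range the infimum of the admissible exponents $s$ equals $s_*$, except possibly in the bounded set
\begin{equation}\label{exc}
-\tfrac85<\gamma<\tfrac3{10},\qquad|\delta+\beta_-|<\tfrac14|\beta|,
\end{equation}
where it lies in $[s_*,s_*+\frac1{34}]$.
\end{corollary}

\begin{corollary}
The triple $(\gamma,\delta,s_c)$ is admissible if
\[
\begin{aligned}
\max\{\tfrac\gamma3,\tfrac{\gamma+1}{13}\}&<\delta<\gamma+1,&&\gamma>-1,\\
\max\{\tfrac\gamma3,(\gamma+1)\tfrac{4\gamma+16}{4\gamma+17}\}&<\delta<0,&&-2<\gamma<-1,\\
\tfrac23(\gamma+1)&<\delta<0,&&\gamma\leq-2.
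\end{aligned}
\]
It is not admissible if $\delta<-\beta_-$, if $\gamma>-2$ and $\delta\leq\gamma/3$, or if $\gamma\leq-2$ and $\delta<\frac23(\gamma+1)$. In particular the lower bound on $\delta$ is optimal for $\gamma\geq\frac3{10}$ and for $\gamma\leq-\frac85$.
\end{corollary}

Thus the lower bound in \eqref{old} is improved for every $\gamma>-2$, $\gamma\ne-1$, and cannot be improved for $\gamma\leq-2$. The natural range $-\beta_-\leq\delta\leq\beta_+$ is too large when $\gamma>0$ or $\gamma<-\frac32$.

\begin{remark}[What remains open]
We expect the threshold to be $s_*$ also in \eqref{exc}, but do not prove it. The condition $s>s_3$ is used only in the last line of Section~\ref{s:tr}. Several endpoints are also left open, among them $s=s_c$ with $\delta=\beta_+$, or with $\gamma\leq-2$ and $\delta=\frac23\beta$. For $\beta<0$ these two are listed in \eqref{old}, but the dyadic sums in \cite[Lemma 8.3]{IT4} are carried out under strict inequalities.
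\end{remark}

\begin{remark}[Bounded symbols]
Let $\delta=0$. The threshold is $-\frac76$ for $\gamma=2$, it is $-\frac56$ for $\gamma=1$, and it is $0$ for $\gamma=-1$. None of these cases is covered by \eqref{old}. For $\gamma=0$ we reach $s>-\frac8{17}$ without the extra regularity required in \cite{IMT}, and \eqref{m2} has, up to the endpoint, the exponent expected there. We do not recover the range $-\frac12<s\leq-\frac8{17}$ which \cite{IMT} obtains for its smaller class of symbols.
\end{remark}

\begin{remark}[Uniqueness and rough data]
If $\delta\leq0$ then $C$ is bounded on $H^\sigma$, so the solution is unique. If $0<\delta<\beta$, uniqueness follows from \cite[Theorem 1]{IT4}. That theorem gives local well-posedness in $H^{s'}$ for $s'\geq\frac32\delta-\frac14\gamma$ under (A1), (H1) and \eqref{old}, and we may increase $\delta$ in (H1). We do not claim uniqueness if $\delta=\beta>0$. By \eqref{m1} and approximation, Theorem~\ref{t:main} extends to data in any $H^{s'}$, $s'\geq s$, where local well-posedness holds with a lifespan depending on the norm.
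\end{remark}

The framework of the proof is that of \cite{IT1,IT3,IT4}: density-flux identities with quartic corrections, interaction Morawetz functionals in the spirit of \cite{CKSTT,PV}, and Tao's frequency envelopes \cite{Tao}. As in \cite{IMT}, we reduce matters to a balanced equation with a source term. We add two ingredients.

\medskip
\emph{1. Transport along high frequency currents.} The obstruction in \cite{IT4} is the transfer from high to low frequencies. A pair of high frequency waves acts on lower frequencies as a potential, and this potential is one component of an almost divergence free space-time vector field. We expand the low frequency wave in an infinite series in these potentials, and move a derivative along the vector fields through each term. Every commutator is a determinant of two such fields, which the Morawetz estimates control.

\medskip
\emph{2. A Morawetz functional at the nonlinear scale.} We weight the interaction by the sign of the relative velocity, smoothed at the frequency scale where the nonlinearity matches the dispersion. That fine frequency scales improve the $L^6$ bound is known from \cite{IT1}, which uses a lattice decomposition and $a=\xi^2$. Our functional needs neither.

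\medskip
The counterexamples use the high-to-low cascade familiar from norm inflation \cite{CP,Ki}, and weakly nonlinear geometric optics as in \cite{CDS}. Norm inflation above scaling for pure power equations with high order dispersion is due to Choffrut and Pocovnicu \cite{CP}.

\subsection{An outline of the paper}
Section~\ref{s:not} sets the notations. In Section~\ref{s:boot} we reduce Theorem~\ref{t:main} to five bootstrap bounds. The energy bound is closed in Section~\ref{s:df}, the bilinear and Strichartz bounds in Section~\ref{s:mor}, and the bound for the transversal nonlinearity in Section~\ref{s:tr}. Theorem~\ref{t:neg} is proved in Section~\ref{s:neg}.

\section{Notations and preliminaries}\label{s:not}

We write $L=i\partial_t-A(D)$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\R^2)}$. After a phase rotation we may assume $a(0)=0$.

\subsection{Littlewood--Paley decomposition}
Fix a large integer $K$ and then $\eta>0$ with $K\eta\ll1$, both depending only on $a$. For $k\in\mathbb Z$ let $\xi^k=\sinh(\eta k)$, $I_k=[\xi^{k-1},\xi^{k+1}]$ and $\tilde I_k=[\xi^{k-2},\xi^{k+2}]$. Let $1=\sum p_k$ be a smooth nonnegative partition of unity adapted to the $I_k$, and let $\tilde p_k$ be adapted to $\tilde I_k$ and equal to $1$ on $I_k$. The corresponding multipliers are $P_k,\tilde P_k$, and $u_k=P_ku$. The quantity $V_{kl}$ changes by a bounded factor when an index moves by a bounded amount. With $c_a>0$ depending only on $a$ we have
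\begin{equation}\label{gap}
V_{kl}\geq\lambda_l^{\beta_+}\lambda_k^{-\beta_-},\qquad |a'_k-a'_l|\geq c_aK\eta(\lambda_k^\beta+\lambda_l^\beta)\quad\text{if }|k-l|\geq K.
\end{equation}

\subsection{Multilinear forms}
Our multilinear forms are translation invariant, with every second entry conjugated. An \emph{average} is an integral against a complex measure of bounded mass. A symbol which is bounded and smooth on the scale of a box, and is supported there, has an integrable kernel. The associated form is then an average of products of translates of its entries. We write $F\prec E$ if $|F|$ is bounded pointwise by an average of expressions of the form $E$, in which each factor may be translated separately.

\subsection{A decomposition of the nonlinearity}
The function $w=\la D\ra^\delta u$ solves
\[
Lw=\sum_{\mathbf k\in\mathbb Z^3}N_{\mathbf k}(w),\qquad N_{\mathbf k}(w)=\la D\ra^\delta C(u_{k_1},\bar u_{k_2},u_{k_3}).
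\]
By (H1), $\lambda_k^{-\delta}P_kN_{\mathbf k}$ is an average of products of spatial translates of $w_{k_1},\bar w_{k_2},w_{k_3}$. We call $\mathbf k$ \emph{balanced} if its entries differ by at most $30K$, and \emph{transversal} otherwise. The two partial sums are $N^{bal}$ and $N^{tr}$.

If $\mathbf k$ is transversal and $P_kN_{\mathbf k}\ne0$, then $k,k_1,k_2,k_3$ split into two pairs, each at distance at least $10K$. Indeed, if we order four interacting frequencies increasingly, then $\xi_{(3)}-\xi_{(1)}=\xi_{(4)}-\xi_{(2)}\geq\frac12(\xi_{(4)}-\xi_{(1)})$. If one of these two pairs had indices closer than $10K$, all four would be within $30K$.

\subsection{The linear flow}
A \emph{free wave} at frequency $k$ is a solution of $L\psi=0$ with frequencies in $I_k$ and $L^2$ norm at most one. Free waves $\psi,\psi'$ at frequencies $k,l$ obey the standard bounds (see \cite[Section 3]{IT4})
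\begin{equation}\label{lin}
\begin{gathered}
\|\psi\|_6\lesssim\lambda_k^{-\frac\gamma6},\qquad\|\psi\psi'\|_2\lesssim V_{kl}^{-\frac12}\quad(|k-l|\geq K),\\
\||D|^{\frac12}(\psi\bar\psi')\|_2\lesssim\lambda_k^{-\frac\gamma2}\quad(|k-l|<K).
\end{gathered}
\end{equation}
The bilinear ones follow from Plancherel's theorem, with the Jacobian $|a'(\xi)-a'(\xi')|$.

Fix an even bump $\varphi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $Q_{<\Omega}$ be the modulation cutoff with symbol $\varphi((\tau+a(\xi))/\Omega)$, and let $Q_{>\Omega}=1-Q_{<\Omega}$. If $\Omega\gtrsim\lambda_k^{\beta+1}$, then on frequencies in $\tilde I_k$ both $Q_{<\Omega}$ and $\Omega L^{-1}Q_{>\Omega}$ are averages of space-time translations. Also, if $F$ has frequencies in $I_k$ and $\|F\|_2\leq1$, then Cauchy--Schwarz in the modulation variable shows that
\begin{equation}\label{transf}
\Omega^{\frac12}L^{-1}Q_{>\Omega}F\ \text{ is an average of functions $e^{it\tau}\psi$, with $\psi$ a free wave.}
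\end{equation}

\section{Frequency envelopes and the bootstrap argument}\label{s:boot}

\subsection{The envelope}
Let $r=s-\delta$ if $s=s_c$. Otherwise take $r$ slightly smaller than $s-\delta$. In terms of
\[
\tdel=\delta+\beta_-,\qquad\tilde r=r-\tfrac12\beta_-,\qquad\ee=2r+\beta_+,\qquad\omega=\max\{1-\beta_-,0\},
\]
the conditions involving $s_c,s_1,s_2,s_3$ become, in this order,
\begin{equation}\label{cond}
\ee\geq\tdel,\qquad\ee>0,\qquad\tilde r+\ee+\tfrac\omega2>0,\qquad\tilde r+8\ee>(4-2\omega)\tdel\quad\text{if }\beta>-1.
\end{equation}
Let $\du_0\neq0$, let $\iota>0$ be small compared with the gaps in the strict inequalities, and set
\[
c_k=\epsilon^{-1}\sum_j\|P_j\du_0\|_{H^s}\min\{(\lambda_k/\lambda_j)^\iota,(\lambda_j/\lambda_k)^{\sigma-s+1}\}.
\]
Then $\|\epsilon c_k\lambda_k^{s'-s}\|_{\ell^2}\lesssim\|\du_0\|_{H^{s'}}$ for $s\leq s'\leq\sigma$. We use the quantities
\[
d_k=\epsilon c_k\lambda_k^{\delta-s},\qquad\td_k=\lambda_k^{\beta_-/2}d_k,\qquad W_k=\lambda_k^{-\beta_+}d_k^2,\qquad\kappa_k^2=\lambda_k^{\tdel}W_k\lesssim\epsilon^2 .
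\]
Here $d_k$ is the expected $L^2$ size of $w_k$, and $\kappa_k$ is its scale invariant size.

We will choose a large constant $C_0$, then a larger constant $H$, and finally $\epsilon_0$. From now on the constants in $\lesssim$ and $O(\cdot)$ may depend on $C_0$ and $H$. Those in $O_{C_0}(\cdot)$ do not depend on $H$, and those in $\lesssim_0$ depend on neither. Let
\[
\theta_k=H\kappa_k^2,\qquad\Lambda(\vartheta)=1+\epsilon^{\frac12}\log(1/\vartheta),\qquad\Lambda_k=\Lambda(\theta_k),\qquad\cD_\vartheta(\xi)=|\xi|(\vartheta+|\xi|)^{-\frac12}.
\]
Since $\Lambda_k\lesssim1+|\log c_k|+(s-s_c)\log\lambda_k$, we have
\begin{equation}\label{E1}
\sum_k\lambda_k^{\ee}W_k\lesssim\epsilon^2,\qquad\Lambda_kW_k\lesssim\epsilon^2\lambda_k^{-\ee},\qquad d_j\lesssim(\lambda_j/\lambda_k)^{\iota-r}d_k\quad\text{if }\lambda_j\gtrsim\lambda_k.
\end{equation}
Moreover $\tilde r\geq\frac12(\delta-\beta_+)$, strictly so if $\delta=\beta_+$. Hence
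\begin{equation}\label{E2}
\sum_{\lambda_j\lesssim\lambda_k}\td_j\lesssim\epsilon\lambda_k^{(\beta_+-\delta)/2}.
\end{equation}

\subsection{The bootstrap bounds}
We replace the data by $\sum_{|k|\leq R}P_k\du_0$, and retain in $N^{tr}$ only the terms with all $|k_i|\leq R$. No bound below depends on $R$. The new nonlinearity $N=N^{bal}+N^{tr}$ satisfies tame bounds in all high Sobolev spaces. So there is a local $H^\infty$ solution, which persists while $u$ is bounded in $H^\sigma$. Given this solution on $[-T,T]$ we extend it by the linear flow, so that
\[
Lw=\chi N(w)\quad\text{on }\R^2,\qquad\chi=1_{[-T,T]}(t).
\]

Let $\cA_n$ consist of the free waves at frequency $n$ and the space-time translates of $w_n/d_n$. Let $\cA_n^*$ be the union of the $\cA_j$ with $|j-n|\leq200K$. We define
\begin{align*}
\|g\|_{X_k}&=\|g\|_{L^\infty L^2}+\sup V_{kn}^{\frac12}\|g\psi\|_2,\\
\|g\|_{Y_k}&=\|g\|_{X_k}+\sup\,(\Omega/\lambda_k)^{\frac12}\|\psi\,Q_{>\Omega}g\|_2,
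\end{align*}
with suprema over $|n-k|\geq10K$, $\psi\in\cA_n$ and $\Omega\geq\lambda_k^{\beta+1}$. Elements of $Y_k$ are required to have frequencies in $\tilde I_k$.

\begin{theorem}\label{t:boot}
For suitable $C_0,H,\epsilon_0$, independent of $T$ and $R$, we have
\begin{align}
\|w_k\|_{L^\infty L^2}&\leq C_0d_k,\label{B1}\\
\|w_k\psi\|_2&\leq C_0d_kV_{kn}^{-\frac12},&&\psi\in\cA_n,\ |n-k|\geq K,\label{B2}\\
\|w_k\|_6^6&\leq C_0H\Lambda_k\lambda_k^{-\gamma}d_k^6,\label{B3}\\
\|\cD_\vartheta(D/\lambda_k)(w_k\bar w_l^y)\|_2^2&\leq C_0\Lambda(\vartheta)\lambda_k^{-\beta}d_k^4,&&|k-l|<K,\ \vartheta\in\{\theta_k,1\},\label{B4}\\
\Big|\int\chi N_k^{tr}\bar g\,dxdt\Big|&\leq\epsilon d_k\|g\|_{Y_k}.\label{B5}
\end{align}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By \eqref{B1} the truncated solutions are global and bounded in $H^\sigma$. As $R\to\infty$, a subsequence converges locally uniformly. The limit solves \eqref{eq}, because each $N_{\mathbf k}$ has an integrable kernel and the tails of the sum are uniformly small. It inherits \eqref{B1}--\eqref{B4}, and hence \eqref{m1} and \eqref{m3}. The envelope bound also gives continuity in $H^\sigma$.

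For $s'<s$ the bound \eqref{m2} follows by summing \eqref{B3}. It remains to consider $s'=s=s_c$, which forces $\beta\neq0$. Let $f_k=\la D\ra^{s+\gamma/6}u_k$, so that $\|f_k\|_6\lesssim\epsilon c_k^{1/2}$. Interpolating \eqref{B2} with Bernstein's inequality, or using H\"older if $|k-l|<K$, we get
\[
\|f_kf_l\|_3\lesssim\epsilon^2(c_kc_l)^{\frac12}(\lambda_k/\lambda_l)^{|\beta|/6},\qquad\lambda_k\leq\lambda_l.
\]
The Littlewood--Paley inequality now gives
\[
\Big\|\sum f_k\Big\|_6^6\lesssim\sum_{\lambda_k\leq\lambda_j\leq\lambda_l}\|f_kf_l\|_3^2\|f_j\|_6^2\lesssim\epsilon^6.\qedhere
\]
\end{proof}

The best constants in \eqref{B1}--\eqref{B5} depend continuously on $T$. Indeed, by Duhamel's formula $w_k$ is a superposition of free waves cut off in time. Replacing $T$ by $T'$ changes it by such a superposition of size $O(|T-T'|\lambda_k^{-\infty})$, while $d_k$ decays at most polynomially. By \eqref{lin} the bounds hold at $T=0$ with room to spare. So \emph{we assume \eqref{B1}--\eqref{B5} from now on}. It suffices to prove \eqref{B1}--\eqref{B4} with $\leq C_0$ replaced by $\lesssim_0$, and \eqref{B5} with $\epsilon$ replaced by $O(\epsilon^2)$.

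One consequence of these assumptions is
\begin{equation}\label{tri}
\|\psi\psi'\psi''\|_2^2\lesssim\Lambda_k\lambda_kV_{kn}^{-1},\qquad\psi,\psi'\in\cA_k^*,\quad\psi''\in\cA_n^*,\quad k,n\in\mathbb Z.
\end{equation}
This follows from \eqref{B2} and Bernstein if $|k-n|>500K$, and from \eqref{B3} otherwise.

\subsection{Reduction to a balanced equation}

\begin{lemma}\label{l:dec}
a) If $\Omega\gtrsim\lambda_k^{\beta+1}$ then $\|Q_{>\Omega}w_k\|_2\lesssim\Omega^{-1/2}d_k$.

b) We have $\chi N^{tr}=Lz+\sum f^{(k)}$, where $f^{(k)}\in L^1L^2$ has frequencies in $\tilde I_k$, and
\begin{equation}\label{fz}
\|f^{(k)}g\|_1\lesssim\epsilon d_k\|g\|_{X_k},\qquad\|z_k\|_2\lesssim\epsilon d_k\lambda_k^{-\frac{\beta+1}2}.
\end{equation}
In addition, $z_k/(\epsilon d_k)$ is an average of modulated free waves as in \eqref{transf}.
\end{lemma}

\begin{proof}
a) The balanced source is acceptable since $\|N_k^{bal}\|_2\lesssim\lambda_k^{(\beta+1)/2}d_k$ by \eqref{B3}. For the transversal one apply \eqref{B5} to $g=L^{-1}Q_{>\Omega}F$ with $\|F\|_2=1$. By \eqref{transf} and Bernstein, $\|g\|_{Y_k}\lesssim\Omega^{-1/2}$.

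b) Let $\mathcal B_1$ be the set of $f\in L^1L^2$ with $\|fg\|_1\leq\|g\|_{X_k}$ for all $g$. It contains the unit ball of $L^1L^2$. Let $\mathcal B_2$ be the convex hull of the functions $\Omega^{1/2}\tilde P_kQ_{>\Omega}F$, with $\Omega\geq\lambda_k^{\beta+1}$, $F\in L^1L^2$ and $\|F\|_2\leq1$. If a functional $g\in L^\infty L^2$ is bounded by one on $\mathcal B_1+\mathcal B_2$, then $\|g\|_{X_k}\leq2$ and $\|\tilde P_kQ_{>\Omega}g\|_2\leq\Omega^{-1/2}$. Hence $\|\tilde P_kg\|_{Y_k}\lesssim1$. By \eqref{B5} and the Hahn--Banach theorem, $\chi N_k^{tr}\in O(\epsilon d_k)(\mathcal B_1+\mathcal B_2)$. We apply $\tilde P_k$ to both parts, invert $L$ on the second one using \eqref{transf}, and sum over the finitely many relevant $k$.
\end{proof}

The function $v=w-z$ solves
\begin{equation}\label{veq}
Lv=\chi N^{bal}(v)+f,\qquad f=\sum f^{(k)}+\chi(N^{bal}(w)-N^{bal}(v)).
\end{equation}
By the lemma, $v_k\prec d_k|\psi|$ with $\psi\in\cA_k$. Exchanging $w$ and $v$ changes the norms in \eqref{B1}--\eqref{B4} by $O(\epsilon)$ times their assumed bounds; in \eqref{B4} we place $z$ in $L^2$ and the other factor in $L^\infty$. So we may use these four bounds, and improve them, for $v$.

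\section{Energy estimates and conservation laws}\label{s:df}

\subsection{Normalization}
Fix $k$, and drop it from $\lambda,\kappa,\theta,\Lambda$. We remove the factor $e^{i(x\xi^k-ta(\xi^k))}$ from $v$, use the coordinates $(\lambda^{\beta+1}t,\lambda(x-a'_kt))$, and multiply $v$ by $\lambda^{(\delta-\beta-1)/2}$. Only components $v_j$ with $|j-k|\leq200K$ will occur, and in norms $v$ stands for their sum. Their frequencies are now $O(K\eta)$. There $a$ and the symbol $\mathfrak n$ of $N^{bal}$ are smooth uniformly in $k$, with $a''\approx1$ and $\mathfrak n(\xi,\xi,\xi)\approx1$. With $S=\max_j\|v_j\|_6$, the bootstrap bounds become
\begin{equation}\label{norm}
\|v\|_{L^\infty L^2}+\|v\|_\infty=O_{C_0}(\kappa),\quad S^6=O_{C_0}(\theta\kappa^4\Lambda),\quad\|\cD_\vartheta(D)(v\bar v^y)\|_2^2=O_{C_0}(\kappa^4\Lambda(\vartheta)).
\end{equation}
The source in \eqref{veq} satisfies
\begin{equation}\label{src}
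\begin{aligned}
\|f_jv_i^y\|_1&\lesssim\epsilon\kappa^2,&&|i-k|,|j-k|\leq3K,\\
\|f_jv^{y_1}v^{y_2}v^{y_3}\|_1&\lesssim\epsilon\kappa^4\Lambda,&&|j-k|\leq100K.
\end{aligned}
\end{equation}
For the first part of $f$ this follows from \eqref{fz}, with \eqref{B2} and \eqref{tri} respectively. The second part is $O(\epsilon\kappa S^2)$ in $L^{6/5}$.

Let $\phi$ be a real cutoff supported in the intervals $I_j$ with $|j-k|\leq K+5$, and let $U=\phi(D)v$. For $h\in\R$ we consider the density
\[
\sM_h=U(x+\tfrac h2)\bar U(x-\tfrac h2),\qquad\text{with symbol}\quad m_h=\phi(\xi_1)\phi(\xi_2)e^{ih(\xi_1+\xi_2)/2}.
\]
Its linear flux $\sP_h$ has symbol $p\,m_h$, where $p(\xi_1,\xi_2)=\frac{a(\xi_1)-a(\xi_2)}{\xi_1-\xi_2}$. The cubic term in \eqref{veq} contributes to $\partial_t\sM_h+\partial_x\sP_h$ a quartic form, multiplied by $\chi$. Its symbol $c^4_h$ is the symmetrization in $(\xi_1,\xi_3)$ and in $(\xi_2,\xi_4)$ of
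\[
-i\,m_h(\xi_1-\xi_2+\xi_3,\xi_4)\,\mathfrak n(\xi_1,\xi_2,\xi_3)+i\,m_h(\xi_1,\xi_2-\xi_3+\xi_4)\,\bar{\mathfrak n}(\xi_2,\xi_3,\xi_4).
\]

\subsection{The division lemma}
We need the division property of \cite{IT3,IT4}, with a precise dependence on $h$. We use the coordinates $\xi_0=\frac14(\xi_1+\xi_2+\xi_3+\xi_4)$ and
\[
\zeta_1=\tfrac12(\xi_1+\xi_2-\xi_3-\xi_4),\quad\zeta_2=\tfrac12(\xi_1-\xi_2-\xi_3+\xi_4),\quad\zeta_3=\xi_1-\xi_2+\xi_3-\xi_4,
\]
and set
\[
\Delta=a(\xi_1)-a(\xi_2)+a(\xi_3)-a(\xi_4)-a'(\xi_0)\zeta_3,\qquad\mathfrak g(\xi)=\phi^2(\xi)\mathfrak n(\xi,\xi,\xi).
\]
Let $\cS$ be the class of averages of symbols $e^{ih\ell(\xi)}g(\xi)$, with $\ell$ in a bounded set of real linear forms and $g$ bounded in $C^\infty$. It is closed under products. By the fundamental theorem of calculus,
\begin{equation}\label{ftc}
q\in\cS\quad\Longrightarrow\quad q-q|_{\zeta_i=0}\in\la h\ra\zeta_i\cS.
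\end{equation}
The function $\sinc t=\frac{\sin t}t$ is an average of exponentials. Hence $\sinc(h\ell)$, $\la h\ra\ell\sinc(h\ell)$ and $h\partial_h\sinc(h\ell)$ all belong to $\cS$. With a cutoff $\tilde\phi$ equal to one on the support of $\phi$, and supported within $2K$ indices of $k$, define
\[
b^0=-\frac{h^2}2\,\frac{\mathfrak g(\xi_0)}{a''(\xi_0)}\,e^{ih\xi_0}\sinc\frac{h\zeta_1}2\,\sinc\frac{h\zeta_2}2\,\sinc(h\zeta_3)\prod_{j=1}^4\tilde\phi(\xi_j).
\]
Then $b^0\in h^2\cS$ and $\zeta_ib^0\in\la h\ra\cS$.

\begin{lemma}\label{l:div}
There are $b^1,\mathfrak r,q_1,q_2\in\la h\ra\cS$, supported within $80K$ indices of $k$, so that
\[
c^4_h=i\Delta(b^0+b^1)-i\zeta_3\mathfrak r+q_1(\xi_1-\xi_4)(\xi_2-\xi_3)+q_2(\xi_1-\xi_2)(\xi_4-\xi_3).
\]
On the diagonal $\zeta=0$ we have $\mathfrak r=(\frac{ih}2\mathfrak g(\xi_0)+\mathfrak g_1(\xi_0))e^{ih\xi_0}$, with $\mathfrak g_1$ independent of $h$.
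\end{lemma}

\begin{proof}
We compute modulo $\mathcal I=\la h\ra(\zeta_1^2\cS+\zeta_1\zeta_2\cS+\zeta_2^2\cS+\zeta_3\cS)$. Set $\zeta=0$ in $c^4_h$ everywhere except in the exponentials. By (H2) this yields
\[
c^0=2\mathfrak g(\xi_0)e^{ih\xi_0}\Big(\sin\frac{h\zeta_3}4\cos\frac{h\zeta_1}2\cos\frac{h\zeta_2}2-i\cos\frac{h\zeta_3}4\sin\frac{h\zeta_1}2\sin\frac{h\zeta_2}2\Big).
\]
The difference $c^4_h-c^0$ lies in $\sum\zeta_i\cS$, and it is even in $(\zeta_1,\zeta_2)$ by symmetry. So its $\zeta_1$ and $\zeta_2$ derivatives vanish on the diagonal, and \eqref{ftc} places it in $\mathcal I$.

Next, $c^0-ia''(\xi_0)\zeta_1\zeta_2b^0$ belongs to $\cS$. On $\zeta_3=0$ it has the factor $(1-\prod\tilde\phi(\xi_j))\mathfrak g(\xi_0)\sin(h\zeta_1/2)$, so it is in $\mathcal I$ as well. Since $\Delta-a''(\xi_0)\zeta_1\zeta_2$ vanishes to third order at $\zeta=0$, its product with $b^0$ is in $\mathcal I$. Therefore $c^4_h-i\Delta b^0\in\mathcal I$.

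On $\zeta_3=0$ we have $\Delta=\zeta_1\zeta_2\iint_{|t_i|\leq1/2}a''(\xi_0+t_1\zeta_1+t_2\zeta_2)\,dt$, so $\zeta_1\zeta_2$ is a smooth combination of $\Delta$ and $\zeta_3$. Also
\[
\zeta_1^2=(\xi_1-\xi_4)(\xi_2-\xi_3)+\tfrac14\zeta_3^2,\qquad\zeta_2^2=(\xi_1-\xi_2)(\xi_4-\xi_3)+\tfrac14\zeta_3^2.
\]
This gives the decomposition, which we multiply by a cutoff. Differentiating it in $\zeta_3$ on the diagonal gives the value of $\mathfrak r$.
\end{proof}

\subsection{The density-flux identity}
Let $\sB_h$ and $\sR_h$ be the quartic forms in $v$ with symbols $b=b^0+b^1$ and $a'(\xi_0)b+\mathfrak r$, and let
\[
\varrho_h=\sM_h+\chi\sB_h,\qquad\jmath_h=\sP_h+\chi\sR_h .
\]
Although $b^0$ has size $h^2$, its form obeys the better bound
\begin{equation}\label{Bpt}
B^0(f_1,\bar f_2,f_3,\bar f_4)\prec\la h\ra\|f_3\|_{L^2_x}\|f_4\|_{L^2_x}|f_1||f_2|,
\end{equation}
and the same with the two pairs exchanged. Indeed, up to a smooth multiplier it is $h^2$ times a mean of products of the $f_j(x+h\ell_j)$, over a fixed three dimensional parallelepiped in $\{\ell_1-\ell_2+\ell_3-\ell_4=1\}$. For fixed $\ell_1,\ell_2$ we apply Cauchy--Schwarz in $\ell_3$, and gain $|h|^{-1}$. By Bernstein, \eqref{Bpt} also holds for symbols in $\la h\ra\cS$. In particular
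\begin{equation}\label{BR}
|\sB_h|+|\sR_h|\prec\la h\ra\|v\|_{L^\infty L^2}^2|v|^2.
\end{equation}

\begin{proposition}\label{p:df}
The expression $\partial_t\varrho_h+\partial_x\jmath_h$ is a measure of mass at most
\[
\epsilon^{\frac12}\kappa^2+O_{C_0}(\la h\ra\kappa^4\Lambda+\la h\ra^2S^6).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{l:div}, only the following terms remain. The source $f$ in $\partial_t\sM_h$ contributes $O(\epsilon\kappa^2)$ by \eqref{src}. The $q_1,q_2$ terms are averages of $\la h\ra\partial_x(v\bar v)\partial_x(v\bar v)$ with translated entries, and contribute $O_{C_0}(\la h\ra\kappa^4)$. So does $\chi'\sB_h$, by \eqref{BR}. The cubic term in $\partial_t\sB_h$ contributes $O_{C_0}(\la h\ra^2S^6)$. Finally the source $f$ in $\partial_t\sB_h$ contributes $O(\epsilon\la h\ra\kappa^4\Lambda)$. Here we use \eqref{Bpt} and the first line of \eqref{src} for $b^0$, and the second line of \eqref{src} for $b^1$.
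\end{proof}

Taking $h=0$, $\phi=p_k$ and integrating, we obtain $\|v_k\|_{L^\infty L^2}\lesssim_0\kappa$. This improves \eqref{B1}. Consequently $\|\sB_h\|_{L^\infty L^1}\lesssim_0\la h\ra\kappa^4$.

\section{Interaction Morawetz bounds}\label{s:mor}

For two density-flux pairs we have
\begin{equation}\label{IM}
\frac d{dt}\,\frac12\iint\sgn(x-x')\varrho(x)\varrho'(x')\,dxdx'=\int(\jmath\varrho'-\varrho\jmath')\,dx+\text{sources}.
\end{equation}
The time integral of the sources is bounded by the mass of each divergence times the $L^\infty L^1$ norm of the other density.

\subsection{The transversal case}
Let $|k-n|\geq K$; we work in the original variables. Let $\psi=v_k/d_k$, and let $\psi'$ be either $v_n/d_n$ or a free wave at frequency $n$. We apply \eqref{IM} to their pairs with $h=0$ and $\phi=p_k,p_n$, with an arbitrary relative translation. For a free wave we use the uncorrected pair. The functional and the sources are $\lesssim_01$.

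The leading part of $\jmath\varrho'-\varrho\jmath'$ is $(a'_k-a'_n)|\psi\psi'|^2$. On $I_k\times I_k$, the symbol $p-a'_k$ has a kernel of mass at most $C_a\eta\lambda_k^\beta$, with $C_a$ depending only on $a$. The quartic corrections at frequency $k$ are bounded by $\kappa_k^2\lambda_k^{-1}$ times four waves in $\cA_k^*$, with an extra $\lambda_k^\beta$ for the flux relative to $a'_k$. By \eqref{tri} they contribute $O(\kappa_k^2\Lambda_k)=O(\epsilon)$, and likewise at frequency $n$. So $E=\sup_y\|\psi\psi'^y\|_2^2$, which is finite, satisfies
\[
\big(|a'_k-a'_n|-C_a\eta(\lambda_k^\beta+\lambda_n^\beta)\big)E\lesssim_01.
\]
By \eqref{gap}, for $K$ large this gives $E\lesssim_0V_{kn}^{-1}$, and improves \eqref{B2}.

\subsection{The balanced case}
We return to the normalized variables. Take $\phi=\phi_0^3$, where $\phi_0\geq0$ is smooth and equals one on $I_j$ for $|j-k|\leq K$. For $\vartheta\in\{\theta,1\}$ let
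\[
\Upsilon(h)=\frac h{1+h^2}e^{-\vartheta^2h^2},\qquad\tilde\Upsilon(\zeta)=\int\Upsilon(h)\sin(h\zeta)\,dh.
\]
The function $\tilde\Upsilon$ is the convolution of $\pi\sgn(\zeta)e^{-|\zeta|}$ with a Gaussian of width $\approx\vartheta$. So it is bounded, and $\zeta\tilde\Upsilon(\zeta)\approx\cD_\vartheta(\zeta)^2$ for $|\zeta|\leq1$. For $y\in\R^2$ our interaction functional is
\[
\mathbf I=\frac1{2i}\int\Upsilon(h)\iint\sgn(x-x')\varrho_h(x)\varrho^y_{-h}(x')\,dxdx'dh.
\]
By \eqref{IM}, $\frac d{dt}\mathbf I=\mathbf J^4+\mathbf J^6+\mathbf J^8+\mathbf K$, where the $\mathbf J$ terms are sorted by homogeneity and $\mathbf K$ contains the sources. The errors will be measured by
\[
\mathcal E=\vartheta^{-1}\kappa^6\Lambda+\vartheta^{-2}\kappa^2S^6+\vartheta^{-1}\kappa^2\Lambda^{\frac13}S^4.
\]

\medskip
\emph{a) The bounds for $\mathbf I$ and $\mathbf K$.} The terms in $\mathbf I$ containing $\sB$ are $\lesssim_0\kappa^6\vartheta^{-1}+\kappa^8\vartheta^{-2}\lesssim_0\kappa^4$. The quartic term is a quadratic form in $U(x)U^y(x')$. It acts in the variable $x-x'$, with a multiple of the kernel $\sgn(\rho+\rho')\Upsilon(\frac{\rho-\rho'}2)$. With $\sgn\rho$ in place of $\sgn(\rho+\rho')$, this is bounded on $L^2$ because $\tilde\Upsilon$ is bounded. The difference is supported in $\rho\rho'\leq0$, where it is $\lesssim_0(|\rho|+|\rho'|)^{-1}$, so it is bounded by Hilbert's inequality. Thus $|\mathbf I|\lesssim_0\kappa^4$. Since $\|\varrho_h\|_{L^\infty L^1}\lesssim_0\la\vartheta h\ra\kappa^2$, Proposition~\ref{p:df} gives
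\[
\int|\mathbf K|\lesssim_0\kappa^4\Lambda(\vartheta)+O_{C_0}(\mathcal E).
\]

\emph{b) The term $\mathbf J^4$.} On $\zeta_3=0$ we have $\zeta_1=\xi_1-\xi_4=\xi_2-\xi_3$, and $p(\xi_1,\xi_2)-p(\xi_3,\xi_4)=\zeta_1q$, where $q$ is a mean of values of $a''$. As a form in $(U,\bar U,U^y,\bar U^y)$, $\mathbf J^4$ therefore has symbol $\zeta_1\tilde\Upsilon(\zeta_1)q$. On the support of the cutoffs, $q-a''(0)$ has a kernel of mass at most $C_aK\eta$. With $E(y)=\|\cD_\vartheta(D)(U\bar U^y)\|_2^2$, and new constants depending only on $a$, it follows that
\[
\Re\int\mathbf J^4\,dt\geq c_aE(y)-C_aK\eta\sup E.
\]

\emph{c) The term $\mathbf J^6$.} It has two symmetric halves. The first is $\chi$ times a form in $(v,\bar v,v,\bar v,v^y,\bar v^y)$. With $\xi_0'=\frac12(\xi_5+\xi_6)$, its symbol is
\[
j^6=-i\phi(\xi_5)\phi(\xi_6)\int\Upsilon(h)\big[\mathfrak r+(a'(\xi_0)-p(\xi_5,\xi_6))b\big]e^{-ih\xi_0'}\,dh.
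\]
We claim that this form has a kernel of mass $\lesssim_0\vartheta^{-1}$, even with the weight $1+\vartheta|x|$. For $\mathfrak r,b^1\in\la h\ra\cS$ this is clear. For $b^0$ we use that $\xi_5-\xi_6=-\zeta_3$ in the integral, so $a'(\xi_0)-p(\xi_5,\xi_6)$ is a smooth combination of $\zeta_3$ and $\xi_0-\xi'_0$. In the first case $\zeta_3b^0\in\la h\ra\cS$. In the second we integrate by parts in $h$ against $e^{ih(\xi_0-\xi_0')}$, which gains $h^{-1}$. This proves the claim.

On the diagonal, Lemma~\ref{l:div} gives $j^6=\Gamma_0\,\phi^4(\xi)\mathfrak n(\xi,\xi,\xi)$, where $\Gamma_0=\frac12\int h\Upsilon\,dh\approx\vartheta^{-1}$. We now check that only the diagonal values matter. We combine the Gagliardo--Nirenberg inequality $\|F\|_{L^3_x}^3\lesssim_0\|F\|_{L^1_x}\|F\|_{\dot H^{1/2}}^2$ with the bound $|e^{ix_0\zeta}-1|^2|\zeta|\lesssim_0\la\vartheta x_0\ra\cD_\vartheta(\zeta)^2$. For $F=v^{y_1}\bar v^{y_2}$, \eqref{norm} then yields
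\[
\|F(t,x+x_0)-F(t,x)\|_3=O_{C_0}(\la\vartheta x_0\ra\kappa^2\Lambda^{\frac13}).
\]
In a product of six translates, shift the pairs $(1,2),(2,3),\dots,(5,6)$ in turn, until only the last factor is translated by the kernel. This replaces the symbol by its diagonal value at $\xi_6$, with an error $O_{C_0}(\vartheta^{-1}\kappa^2\Lambda^{1/3}S^4)$. Let $Z$ be the image of $v$ under the multiplier $\phi_0^2(\xi)\mathfrak n(\xi,\xi,\xi)^{1/6}$. Comparing with the product symbol which has the same diagonal values, we get
\[
\int\mathbf J^6dt=\Gamma_0\iint\big(\chi|Z|^4|Z^y|^2+\chi^y|Z|^2|Z^y|^4\big)\,dxdt+O_{C_0}(\mathcal E).
\]

\emph{d) The term $\mathbf J^8$.} With primes marking the second quartic factor, its symbol is $-i\int\Upsilon\,[\mathfrak rb'-b\mathfrak r'+(a'(\xi_0)-a'(\xi_0'))bb']\,dh$. In the $b^0b'^0$ term we integrate by parts as above. Then in each term one factor obeys \eqref{Bpt}, so it is $O_{C_0}(\la h\ra\kappa^2S^2)$ in $L^3$. The other has a symbol in $\la h\ra\cS$, so it is $O_{C_0}(\la h\ra S^4)$ in $L^{3/2}$. The weight is at most $|\Upsilon|+|h\Upsilon'|$. The total is $O_{C_0}(\vartheta^{-2}\kappa^2S^6)$.

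\medskip
We combine a)--d), take the supremum in $y$ to absorb the error in b), and then take $y=0$. This gives
\[
\sup E+\vartheta^{-1}\|\chi Z\|_6^6\lesssim_0\kappa^4\Lambda(\vartheta)+O_{C_0}(\mathcal E).
\]
If $\vartheta=\theta=H\kappa^2$, then $\mathcal E=O_{C_0}(H^{-1/3}\kappa^4\Lambda)$ by \eqref{norm}, and we choose $H$ large to make this harmless. If $\vartheta=1$, then $\mathcal E\lesssim\kappa^6\Lambda\ll\kappa^4$. This improves \eqref{B4}, and also \eqref{B3} on $[-T,T]$. Outside this interval we use \eqref{lin} and the improved \eqref{B1}.

\section{The transversal interactions}\label{s:tr}

It remains to improve \eqref{B5}. Fix $k$, write $\lambda=\lambda_k$, and let $G_0=\bar g$ with $\|g\|_{Y_k}=\lambda^{-\beta_-/2}$. We have to show that
\begin{equation}\label{goal}
\lambda^{-\delta}\Big|\int\chi N^{tr}_kG_0\Big|\lesssim\epsilon^2\lambda^{-\tdel}\td_k .
\end{equation}

\subsection{Direct bounds}\label{s:direct}
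Let $K_1$ be large, depending on $a,K,\eta$. In a term $P_lN_{\mathbf k}$, let $j$ and $n$ be input indices with the smallest and the largest frequency size. Each pair $(j,n)$ corresponds to $O(1)$ triples if $\lambda_n\geq K_1\lambda_l$, since then two inputs have size $\approx\lambda_n$. We call such terms \emph{high}, and the other transversal terms \emph{low}.

Suppose that $\|G\psi\|_2\leq\lambda_l^{-\beta_-/2}(\lambda_l^\beta+\lambda_i^\beta)^{-1/2}$ for $\psi\in\cA_i$, whenever $i$ is an input index with $|i-l|\geq10K$. We estimate $\int P_lN_{\mathbf k}\,G$ by two bilinear bounds. Each of the two smallest frequencies is paired with one of the two largest; if three are comparable, any separated pairing serves. By \eqref{gap} and \eqref{E2} we obtain
\begin{gather}
\lambda_l^{-\delta}\sum_{low}\Big|\int\chi P_lN_{\mathbf k}\,G\Big|\lesssim\lambda_l^{-|\beta|}\td_l\Big(\sum_{\lambda_j\lesssim\lambda_l}\td_j\Big)^2\lesssim\epsilon^2\lambda_l^{-\tdel}\td_l,\label{low}\\
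\lambda_l^{-\delta}\Big|\int\chi P_lN_{\mathbf k}\,G\Big|\lesssim W_n\td_j\qquad\text{for each high term.}\label{high}
\end{gather}
On the other hand, \eqref{E1}, \eqref{E2} and the first three conditions in \eqref{cond} give
\begin{equation}\label{sum}
\sum_{\lambda_j\lesssim\lambda\lesssim\lambda_n}W_n\td_j+\sum_{\lambda\lesssim\lambda_j\lesssim\lambda_n}\Lambda_nW_n\Big(\frac\lambda{\lambda_j}\Big)^{\frac\omega2}\td_j\lesssim\epsilon^2\lambda^{-\tdel}\td_k .
\end{equation}
Indeed, the first sum is $\lesssim\epsilon\lambda^{(\beta_+-\delta)/2}W_k=\epsilon\kappa_k\lambda^{-\tdel}\td_k$. The second is $\lesssim\epsilon^2\lambda^{-\ee}\td_k\sum(\lambda/\lambda_j)^{\tilde r+\ee+\omega/2-\iota}$.

If $\beta\leq-1$ then $\omega=0$, and \eqref{goal} follows. If $\beta=0$ then $\tilde r+\ee=3r>0$, so the factor $(\lambda/\lambda_j)^{\omega/2}$ is not needed, and \eqref{goal} follows again. \emph{From now on $\beta>-1$ and $\beta\neq0$.} Our task is to gain this factor in \eqref{high}. We use the notation
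\[
[G]_n=\lambda_n^{\beta_+/2}\sup_{\psi\in\cA_n^*}\|G\psi\|_2,\qquad S_0=\lambda^{\omega/2}.
\]
For $\lambda_n\geq4\lambda$, respectively $\lambda_n\geq4\lambda_j$, we have
\begin{equation}\label{init}
[G_0]_n\lesssim1,\quad\|G_0\|_\infty\lesssim S_0,\qquad\quad[w_j]_n\lesssim\td_j,\quad\|w_j\|_\infty\lesssim\lambda_j^{\omega/2}\td_j.
\end{equation}

\subsection{Currents}
A \emph{current} at frequency $m$ is a spatial translate of the vector field $\vec J=(\varrho,\jmath)=\chi d_m^{-2}\la h\ra^{-2}(\varrho_h,\jmath_h)$. Here $(\varrho_h,\jmath_h)$ is the pair used in the balanced case at frequency $m$, written in the original variables. By Proposition~\ref{p:df} and \eqref{BR}, $\Div\vec J=\partial_t\varrho+\partial_x\jmath$ is a measure of bounded mass, and
\begin{equation}\label{C1}
|\varrho|+\lambda_m^{-\beta}|\jmath-a'_m\varrho|\prec|\psi|^2,\qquad\psi\in\cA_m^*.
\end{equation}
The \emph{main component} of $\vec J$ is $J=\jmath$ if $\beta>0$, and $J=\varrho$ if $\beta<0$. In both cases $J\prec\lambda_m^{\beta_+}|\psi|^2$. We say that $m,n$ are \emph{near} if $|m-n|\leq500K$.

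\begin{lemma}\label{l:det}
For currents $\vec J,\vec J'$ at frequencies $m,n$, and $y\in\R^2$, we have
\[
\jmath^y\varrho'-\varrho^y\jmath'\prec|\psi^y||\psi'|E_y,\qquad\psi\in\cA_m^*,\quad\psi'\in\cA_n^*,\quad\|E_y\|_2\lesssim V_{mn}^{\frac12},
\]
where the averaging measure does not depend on $y$.
\end{lemma}

\begin{proof}
If $m,n$ are not near, take $E_y=V_{mn}|\psi^y\psi'|$ and use \eqref{C1}, \eqref{B2}. Otherwise we use normalized variables. The quartic part has the factor $p(\xi_1,\xi_2)-p(\xi_4,\xi_3)$, a smooth combination of $\xi_1-\xi_4$ and $\xi_2-\xi_3$. So we can take $E_y$ of the form $\kappa^{-2}|\partial_x(v^y\bar v)|$ and use \eqref{norm} with $\vartheta=1$. In the other terms $E_y$ is $\kappa^{-2}$ times a product of at least four factors $v$, and $\kappa^{-2}\|v\|_\infty S^3\lesssim1$.
\end{proof}

\subsection{The expansion}
For bounded $G$ let $\cT_l(G)=\lambda_l^{-\delta}\int\chi N_lG$. We divide its terms into three types:
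\begin{enumerate}[label=(\Alph*)]
\item balanced and low terms;
\item high terms with $|k_1-k_2|\geq K$ and $|k_3-k_2|\geq K$;
\item the other high terms.
\end{enumerate}
In type (C) we may assume $|k_1-k_2|<K$. We set $m=k_2$ and $j=k_3$. Since $\xi_3=\xi_4-(\xi_1-\xi_2)$, we have $\lambda_m\geq4\lambda_j$.

\begin{lemma}\label{l:exp}
A term of type (C) in $\cT_l(G)$ with $\lambda_j>K_1\lambda$ equals, up to an error $O(\|G\|_\infty\lambda_m^{-\omega/2}W_m\td_j)$, an average of terms
\begin{equation}\label{exp}
W_m\lambda_j^{\tdel}\,\cT_j(\cK*(JG))\qquad\text{and}\qquad W_m\int G\,\vec J\cdot\nabla_{t,x}\Phi,
\end{equation}
in which $G$ and $\cK$ may be translated. Here $\vec J$ is a current at frequency $m$, and
\begin{equation}\label{Phi}
\Phi\prec\lambda_j^{-\omega}|w_j|,\qquad\vec J\cdot\nabla\Phi\prec\lambda_m^{\beta_+}|\psi|^2|w_j|,\quad\psi\in\cA_m^* .
\end{equation}
For some $\Omega\approx\lambda_j^\omega\lambda_m^{\beta_+}$, the kernel $\cK$ has Fourier support in $\{|\xi|\lesssim\lambda_j,\ |\tau+a'_m\xi|\leq2\Omega\}$, and
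\begin{equation}\label{K}
|\cK|+\lambda_j^{-1}|\partial_x\cK|+\Omega^{-1}|(\partial_t+a'_m\partial_x)\cK|\lesssim\lambda_j^\omega\la\Omega t\ra^{-10}\la\lambda_j(x-a'_mt)\ra^{-10}.
\end{equation}
\end{lemma}

\begin{proof}
We first replace the two high inputs by $v_{k_1},v_{k_2}$. The error is bounded by terms like $\|G\|_\infty\|z_m\|_2\sup_y\|w_mw_j^y\|_2$, which is acceptable by \eqref{fz} and \eqref{B2}.

For $\xi\in\tilde I_j$, the integrand in $a(\xi)-a'_m\xi=\int_0^\xi(a'-a'_m)$ has constant sign, and has size $V_{jm}$ between $\xi/2$ and $\xi$. So $|a(\xi)-a'_m\xi|\geq4c_0\lambda_jV_{jm}$, with $c_0$ depending only on $a$. Let $\Omega=c_0\lambda_j^\omega\lambda_m^{\beta_+}\leq c_0\lambda_jV_{jm}$, and let $\Pi$ be the multiplier $\varphi((\tau+a'_m\xi)/\Omega)$. We split $w_j=\Pi w_j+(1-\Pi)w_j$.

On the support of $\Pi\tilde p_j$ we have $|\tau+a(\xi)|\approx\lambda_jV_{jm}$. So $\Pi w_j=L^{-1}\Pi\tilde P_j(\chi N_j)$, and the reflected kernel of this operator is $\lambda_j^{\beta_-}\cK$, with $\cK$ as in \eqref{K}. If $\beta<0$ we expand the symbol of the high pair in a Fourier integral. This writes the pair as a superposition of translates of the $\sM_h$, with a weight which decays rapidly in $h$. If $\beta>0$ we first divide the symbol by $p$, of size $\lambda_m^\beta$, and obtain $\lambda_m^{-\beta}\sP_h$ instead. Up to the quartic corrections, this gives the first term in \eqref{exp}.

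For $(1-\Pi)w_j$, with frequency $(\tau,\xi)$, we note that $|\xi(p(\xi_1,\xi_2)-a'_m)|\leq\Omega/2$ since $K\eta$ is small. By a dyadic decomposition in $\tau+a'_m\xi$, the multiplier
\[
\frac{(1-\Pi)\tilde p_j(\xi)}{\tau+\xi p(\xi_1,\xi_2)}
\]
has a kernel of mass $O(\Omega^{-1})$, which depends smoothly on $(\xi_1,\xi_2)/\lambda_m$. We multiply and divide by $\tau+\xi p$ and expand in $(\xi_1,\xi_2)$ as before. This produces $\lambda_m^{-\beta_+}(\sM_h\partial_t+\sP_h\partial_x)\Phi$, where
\[
\Omega|\Phi|+|(\partial_t+a'_m\partial_x)\Phi|+\lambda_m^\beta|\partial_x\Phi|\prec\lambda_m^{\beta_+}|w_j|.
\]
Up to the quartic corrections, this gives the second term in \eqref{exp}, as well as \eqref{Phi}.

In both cases the corrections are $\prec|G|\,|v w_j|\,\lambda_m^{\delta-\beta-1}|v|^3$, with $v$ at frequencies close to $m$. By \eqref{B3} the last factor is $O(\lambda_m^{-(\beta+1)/2}d_m)$ in $L^2$. So they are estimated like the first error.
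\end{proof}

We apply the lemma to the left side of \eqref{goal}, then to the new terms $\cT_j$, and so on. This generates \emph{chains}
\[
G_i=\cK_i*(J_iG_{i-1}),\qquad i\geq1,
\]
where $J_i$ has frequency $m_i$, $\cK_i$ has frequency $l_i$, and $l_0=k$. We suppress the translations, since all our bounds are invariant under them. The frequencies satisfy $\lambda\leq\lambda_{l_i}\leq\frac14\min\{\lambda_{m_i},\lambda_{m_{i+1}}\}$, and step $i$ carries the weight $W_{m_i}\lambda_{l_i}^{\tdel}$. By \eqref{cond} and \eqref{E1},
\begin{equation}\label{links}
\sum_{\lambda_l\leq\lambda_m}W_m\lambda_l^{\tdel}\lesssim\sum_mW_m\lambda_m^{\ee}\lesssim\epsilon^2.
\end{equation}
So we can afford to lose a fixed constant at each step, and we omit such factors below.

\begin{lemma}\label{l:link}
Let $G'=\cK*(JG)$ be as in Lemma~\ref{l:exp}, and set $\Theta=\lambda_jV_{mn}\lambda_n^{-\beta_+}$.
\begin{enumerate}[label=(\roman*)]
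\item We have $\|G'\|_\infty\lesssim\|G\|_\infty$. If $\lambda_n\geq4\lambda_j$ then $[G']_n\lesssim[G]_m$.
\item For every $n$ we have $[G']_n\lesssim\|G\|_\infty\Theta^{-1/2}$, with an additional factor $(\Lambda_m\lambda_m/\lambda_j)^{1/2}$ if $m,n$ are near.
\item Let $\vec J'$ be a current at frequency $n$ with $\lambda_n\geq4\lambda_j$, and let $\Phi'=\cK(-\,\cdot)*(J'\Phi)$. Then $\|\Phi'\|_\infty\lesssim\|\Phi\|_\infty$, $[\Phi']_m\lesssim[\Phi]_n$, and
\[
\int\Phi\Div(G'\vec J')=\int\Phi'\Div(G\vec J)+O\big(\|G\|_\infty(\|\Phi\|_\infty+\Theta^{\frac12}[\Phi]_n)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\|\cK\|_1\lesssim\lambda_j^{-1}\lambda_m^{-\beta_+}$. We claim that
\begin{equation}\label{ls}
|\cK|*(\lambda_n^{\beta_+}|\psi|^2)\lesssim1,\qquad\psi\in\cA_n^*,\quad\lambda_n\geq4\lambda_j,
\end{equation}
and the same for the reflected kernel. If $\beta<0$ this holds because $\cK\in L^1_tL^\infty_x$. If $\beta>0$ then $|\cK|\lesssim\lambda_j\la\lambda_j^{\beta+1}t\ra^{-5}\la\lambda_jx\ra^{-5}$. This is $\prec|\psi_0|^2$ for a free wave packet $\psi_0$ at frequency $j$, so \eqref{B2} applies.

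By \eqref{ls} and Cauchy--Schwarz, $|G'|^2\lesssim|\cK|*(|J||G|^2)$. We integrate this against $\lambda_n^{\beta_+}|\psi|^2$. Using \eqref{ls} again gives (i), and in the same way the bounds for $\Phi'$. Using \eqref{B2} and $\|\cK\|_1$ instead gives (ii) when $m,n$ are not near. In the near case, \eqref{tri} gives
\[
[G']_n\lesssim\|G\|_\infty\|\cK\|_1\lambda_m^{3\beta_+/2}(\Lambda_m\lambda_m^{1-\beta})^{\frac12},
\]
which is the claim since then $\Theta\approx\lambda_j\lambda_m^{-\beta_-}$.

In (iii), the term $G'\Div\vec J'$ yields the first error. For $\vec J'\cdot\nabla G'$ we have the identity
\[
\vec J'\cdot\nabla G'=J'\,\cK*\Div(G\vec J)+\int\partial\cK(y)\,G^{-y}(\jmath'\varrho^{-y}-\varrho'\jmath^{-y})\,dy,
\]
where $\partial=\partial_x$ if $\beta<0$ and $\partial=-\partial_t$ if $\beta>0$. To see it, substitute $\partial_t(G\varrho)=\Div(G\vec J)-\partial_x(G\jmath)$ in $\partial_tG'$ in the first case, and $\partial_x(G\jmath)=\Div(G\vec J)-\partial_t(G\varrho)$ in $\partial_xG'$ in the second. In both cases \eqref{K} gives $\|\partial\cK\|_1\lesssim1$ and $\|\partial\cK\|_{L^1_tL^\infty_x}\lesssim\lambda_j$. By Lemma~\ref{l:det} and Cauchy--Schwarz in $y$, the last term contributes at most
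\[
\|G\|_\infty\sup\|\Phi\psi'\|_2\,\lambda_j^{\frac12}V_{mn}^{\frac12}=\|G\|_\infty\Theta^{\frac12}[\Phi]_n.\qedhere
\]
\end{proof}

By (i) and \eqref{init}, $\|G_i\|_\infty\lesssim S_0$, and $[G_i]_n\lesssim1$ for $\lambda_n\geq4\lambda_{l_i}$. As $w$ is smooth, $\lambda_l^{-\delta}\|\chi N_l\|_1$ is bounded in $l$. So by \eqref{links} the remainder after $i$ steps tends to zero. It remains to sum the terms at which a chain ends.

\subsection{Chains ending with no loss}
Here we bound the terms of $\cT_l(G_i)$, $l=l_i$, other than those in \eqref{exp}. We show that each is dominated by a summand of \eqref{sum}. The preceding steps are then summed using \eqref{links}. This is clear for the errors in Lemma~\ref{l:exp}. It is also clear for the terms of type (C) with $\lambda_j\leq K_1\lambda$, which are $\lesssim W_m[G_i]_m\td_j$.

\medskip
\emph{Type (A).} For $i=0$ only low terms occur, and \eqref{low} suffices. Let $i\geq1$ and $m=m_i$. For $\lambda_n<K_1\lambda_l$ we have $V_{mn}\gtrsim\lambda_l^\beta+\lambda_n^\beta$, and $m,n$ can be near only if $\lambda_m\approx\lambda_l$. So by Lemma~\ref{l:link}(ii), the bound \eqref{low} applies with an extra factor $\Lambda_mS_0\lambda_l^{-\omega/2}$. The balanced terms are bounded by
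\[
S_0\|\cK_i\|_1[w_l]_m^2\|w_l\|_\infty\lesssim S_0\lambda_l^{-\omega/2}W_l\td_l,
\]
where $w_l$ stands for any of the nearby components. Including the weight of step $i$, the total is $\lesssim\epsilon^2\Lambda_mW_m(\lambda/\lambda_l)^{\omega/2}\td_l$, as desired.

\medskip
\emph{Type (B).} Here $|\xi_1-\xi_2|\gtrsim\lambda_{k_1}+\lambda_{k_2}$ and $|\xi_3-\xi_2|\gtrsim\lambda_{k_3}+\lambda_{k_2}$. As the output is small, we can take $n=k_1$ and $j=k_2$, with $\lambda_j\lesssim\lambda_n\approx\lambda_{k_3}$. For $\xi=\xi_1-\xi_2+\xi_3$ we have
\[
a(\xi_1)-a(\xi_2)+a(\xi_3)-a'_n\xi=-\int_0^{\xi_1-\xi}\!\!\int_0^{\xi_3}a''(t_1+t_2)\,dt+O(\lambda_l\lambda_n^\beta).
\]
For $K_1$ large this has modulus at least $20\Omega$, where $\Omega=c_1\lambda_n^{\beta+1}$ and $c_1$ does not depend on $K_1$.

We claim that $G_i=G^{lo}+G^{hi}$, where $\|G^{lo}\|_\infty\lesssim S_0$, the Fourier support of $G^{lo}$ lies in $|\tau+a'_n\xi|\leq3\Omega$, and $\|G^{hi}\psi\|_2\lesssim S_0\Omega^{-1/2}$ for $\psi\in\cA_n$.

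For $i\geq1$, on the Fourier support of $G_i$ we have $|\tau+a'_n\xi|\lesssim\lambda_l^{\beta+1}+\lambda_lV_{m_in}$. So either we can take $G^{hi}=0$, or $\lambda_lV_{m_in}\gtrsim\Omega$. In the latter case $m_i,n$ are not near, and by Lemma~\ref{l:link}(ii) we can take $G^{lo}=0$. For $i=0$ we use the bound
\begin{equation}\label{ak}
|a(\xi)-a'_n\xi|\lesssim\lambda V_{kn},\qquad\xi\in\tilde I_k,
\end{equation}
valid because $|a(\xi)-\xi a'(\xi)|\lesssim\lambda^{\beta+1}$ for $\beta>-1$. If $\lambda V_{kn}\gtrsim\Omega$ we take $G^{lo}=0$. Otherwise we split $g$ with $Q_{<\Omega}$ and use the $Y_k$ norm. This proves the claim.

The contribution of $G^{hi}$ is bounded, up to translations, by
\begin{equation}\label{Bbd}
\|G^{hi}w_{k_1}\|_2\|w_{k_2}w_{k_3}\|_2\lesssim S_0\lambda_n^{-\omega/2}W_n\td_j.
\end{equation}
For $G^{lo}$ we split the inputs with $Q_{<\Omega}$. If $w_{k_1}$ or $w_{k_3}$ has high modulation, we use Lemma~\ref{l:dec}a) for it and \eqref{B2} for the other two, and get \eqref{Bbd} again. If all three have low modulation, then only time frequencies $\gtrsim\Omega$ of $\chi$ contribute. This part of $\chi$ is $O(\Omega^{-1})$ in $L^1_t$, and $S_0\Omega^{-1}d_n^2\lambda_j^{1/2}d_j$ is bounded as in \eqref{Bbd}.

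There remains the case where only $w_j$ has high modulation. If $|k_1-k_3|\geq K$ we argue as before. Here $V_{k_1k_3}\gtrsim\lambda_n^{\beta_+}\lambda_j^{-\beta_-}$, since either $\lambda_j\approx\lambda_n$ or $\xi_1,\xi_3$ have opposite signs. If $|k_1-k_3|<K$ then $\xi_2\approx2\xi_1$. We write $Q_{>\Omega}w_j=L^{-1}Q_{>\Omega}(\chi N_j)$ and move this operator to the other factors. By \eqref{tri}, the resulting test function has $Y_j$ norm $\lesssim S_0\Omega^{-1}(\Lambda_n\lambda_n)^{1/2}d_n^2$. For the second part of that norm, note that $Q_{>\Omega'}L^{-1}Q_{>\Omega}$ has a kernel of mass $O(1/\Omega')$. So by \eqref{B5}, $N^{tr}_j$ contributes at most $\Lambda_n$ times the right side of \eqref{Bbd}. This is acceptable because $\lambda_j\approx\lambda_n$. For $N_j^{bal}$ we apply \eqref{B2} twice and Bernstein once, and get \eqref{Bbd}.

\subsection{The main terms}
We are left with the chains which end in the second term of \eqref{exp},
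\[
\cT=\int G_{M-1}\,\vec J_M\cdot\nabla\Phi,\qquad\text{with weight}\quad\prod_{i=1}^MW_{m_i}\prod_{i=1}^{M-1}\lambda_{l_i}^{\tdel}.
\]
Here $\Phi$ satisfies \eqref{Phi}, and $\alpha:=\lambda_j\in[K_1\lambda,\lambda_{m_M}]$. For $1\leq i<M$ we call $(m_i,l_i,m_{i+1})$ a \emph{link}, and denote by $\Theta_i$ its parameter in Lemma~\ref{l:link}. By \eqref{Phi} and Lemma~\ref{l:link}(i),
\begin{equation}\label{T1}
|\cT|\lesssim\td_j\min_{0\leq i<M}[G_i]_{m_{i+1}}.
\end{equation}

The chain is linear in $G_0$, so we may split $g$ at modulation $\Omega=\alpha^\omega\lambda_{m_1}^{\beta_+}$. The high modulation part has $[\,\cdot\,]_{m_1}\lesssim S_0\alpha^{-\omega/2}$. By \eqref{T1} it contributes $(\lambda/\alpha)^{\omega/2}\td_j$. So we replace $g$ by $Q_{<\Omega}g$.

We divide this into dyadic modulation pieces $g_{\Omega'}$, with $\lambda V_{km_1}\leq\Omega'\lesssim\Omega$, the first of which includes all lower modulations. (If $\lambda V_{km_1}\geq\Omega$, then all of $g$ obeys the previous bound.) By the definition of $Y_k$ and \eqref{ak},
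\[
\|g_{\Omega'}\psi\|_2\lesssim S_0\Omega'^{-\frac12},\qquad\vec J_1\cdot\nabla\bar g_{\Omega'}\prec\Omega'|\psi|^2|g_{\Omega'}|,\qquad\psi\in\cA^*_{m_1}.
\]
Summing in $\Omega'$ we find that, for any bounded continuous $\Phi'$,
\[
\Big|\int\Phi'\Div(G_0\vec J_1)\Big|\lesssim S_0\big(\|\Phi'\|_\infty+\alpha^{\frac\omega2}[\Phi']_{m_1}\big).
\]
Now we write $\cT=-\int\Phi\Div(G_{M-1}\vec J_M)$ and apply Lemma~\ref{l:link}(iii) at each link. Since $\|\Phi\|_\infty\lesssim\alpha^{-\omega/2}\td_j$ and $[\Phi]_{m_M}\lesssim\alpha^{-\omega}\td_j$, we arrive at
\begin{equation}\label{T2}
|\cT|\lesssim\td_jS_0\Big(\alpha^{-\frac\omega2}+\alpha^{-\omega}\sum_{i=1}^{M-1}\Theta_i^{\frac12}\Big).
\end{equation}

We combine \eqref{T1} and \eqref{T2} using $\min\{A,\sum B_i\}\leq\sum\min\{A,B_i\}$. For a link which is not near, Lemma~\ref{l:link}(ii) gives
\[
S_0\min\{\Theta_i^{-\frac12},\alpha^{-\omega}\Theta_i^{\frac12}\}\leq(\lambda/\alpha)^{\frac\omega2}.
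\]
For a near link write $\mu=\lambda_{m_i}$ and $\zeta=\lambda_{l_i}$, so that $\Theta_i\approx\mu^\omega\zeta/\mu$. If $\mu\leq\alpha$, its term in \eqref{T2} obeys the same bound. All these contributions are summed by \eqref{sum} and \eqref{links}. A near link with $\mu\geq\alpha$ contributes at most $\Lambda_{m_i}\td_jE$, where
\[
E=\min\Big\{1,\ \Big(\frac\lambda\mu\Big)^{\frac\omega2}\Big(\frac\zeta\mu\Big)^{\frac12}\Big(\frac\mu\alpha\Big)^\omega,\ \Big(\frac\lambda\mu\Big)^{\frac\omega2}\frac\mu\zeta\Big\}.
\]
We sum over the rest of the chain by \eqref{links}, grouping each other $l_{i'}$ with the adjacent current which is farther from this link. By \eqref{E1}, what is left is
\[
\epsilon^4\td_k\sum_{\lambda\leq\alpha,\zeta\leq\mu}\mu^{-2\ee}\zeta^{\tdel}(\alpha/\lambda)^{\iota-\tilde r}E.
\]

Put $\mu=\rho\lambda$, $\zeta=\mu\rho^{-X}$ and $\alpha=\mu\rho^{-Y}$, with $X,Y\in[0,1]$. The summand is at most $\lambda^{\tdel-2\ee}\rho^{F+\iota}\leq\lambda^{-\tdel}\rho^{F+\iota}$, where
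\[
F=\tdel(1-X)-2\ee-\tilde r(1-Y)+\min\Big\{0,\ \omega Y-\frac\omega2-\frac X2,\ X-\frac\omega2\Big\}.
\]
For each $\rho$ there are $O(\log^22\rho)$ terms, so \eqref{goal} follows if $F<0$ on the square. The function $F$ is affine on three convex polygons, whose vertices lie on $Y=1$, on $Y=0$, or at $(\frac\omega2,\frac34)$. We use \eqref{cond}. On $Y=1$ we have $F\leq-\ee<0$. On $Y=0$ we have $F\leq-\ee-\tilde r-\frac\omega2<0$. Finally,
\[
4F(\tfrac\omega2,\tfrac34)=(4-2\omega)\tdel-8\ee-\tilde r<0.
\]
This is the condition $s>s_3$, and it completes the proof of Theorem~\ref{t:boot}.\qed

\section{Counterexamples}\label{s:neg}

Here we prove Theorem~\ref{t:neg}. Let $c^b$ be a real symbol as in (H1), supported where $|\xi_i-\xi_j|\leq\la\xi_1\ra/100$, with $c^b(\xi,\xi,\xi)=\la\xi\ra^{3\delta}$. Let $\phi\geq0$ be a bump supported in $[0.9,1.1]$ with $\phi(1)=1$. Let $\mu_1=10$ and $\mu_{n+1}=e^{\mu_n}$.

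For the symbols below the two largest inputs are always comparable. So for large $\sigma$ we have $\la\xi_1-\xi_2+\xi_3\ra^\sigma|c|\lesssim\prod\la\xi_j\ra^{\sigma-1}$. Hence, in any order of the entries,
\begin{equation}\label{alg}
\|C(f_1,\bar f_2,f_3)\|_{H^\sigma}\lesssim\|f_1\|_{H^\sigma}\|f_2\|_{\mathcal W}\|f_3\|_{\mathcal W},\qquad\|f\|_{\mathcal W}:=\|\la\xi\ra^{\sigma-1}\hat f\|_{L^1}\lesssim\|f\|_{H^\sigma}.
\end{equation}
In particular $H^\sigma$ solutions are unique.

\subsection{Resonant amplification: $s<s_c$ or $s<s_1$}
We take
\[
c=c^b+i\sum_n\mu_n^{2\delta}\phi(\xi_1/\mu_n)\phi(\xi_2/\mu_n)\la\xi_3\ra^\delta\phi_n(\xi_3).
\]
If $s<s_c$ we let $\phi_n=\phi(\cdot/2\mu_n)$ and $\nu=2\mu_n$. If $s<s_1$ we let $\phi_n=\phi(1+\cdot)$ and $\nu=0$. Fix $\mu=\mu_n$, and consider the system
\begin{align*}
i(\partial_t+a'(\mu)\partial_x)f_1&=\la\mu\ra^{3\delta}|f_1|^2f_1,\\
i(\partial_t+a'(\nu)\partial_x)f_2&=\big(\la\nu\ra^{3\delta}|f_2|^2+i\mu^{2\delta}\la\nu\ra^\delta|f_1|^2\big)f_2.
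\end{align*}
It is solved explicitly along characteristics. We choose data in $C_c^\infty$ with $\|f_1\|_{L^2}=\epsilon\la\mu\ra^{-s}$ and $\|f_2\|_{L^2}=\epsilon\la\nu\ra^{-s}$, placed so that the two supports cross completely during some interval $[0,T]$. Then $|f_1|$ is transported, while $|f_2|$ is multiplied by $e^\Gamma$, where
\[
\Gamma=\frac{\epsilon^2\mu^{2\delta}\la\mu\ra^{-2s}\la\nu\ra^\delta}{|a'(\mu)-a'(\nu)|}.
\]
In the first case $\Gamma\approx\epsilon^2\mu^{2(s_c-s)}$, and in the second $\Gamma\gtrsim\epsilon^2\mu^{2(s_1-s)}/\log\mu$. So $\Gamma\to\infty$ as $n\to\infty$.

With $n$ fixed we now let $\ell\to\infty$, and set
\[
u^{app}=\ell^{-\frac12}\big(f_1(t/\ell,x/\ell)e^{i(\mu x-a(\mu)t)}+f_2(t/\ell,x/\ell)e^{i(\nu x-a(\nu)t)}\big).
\]
On $\{\mu,\nu\}^3$, the symbol $c$ vanishes except at the three points present in the system. Taylor expansion of $a$ and $c$ shows that $u^{app}$ solves \eqref{eq} on $[0,\ell T]$ with an error $O(\ell^{-2})$ in $H^\sigma$. Also $\|u^{app}\|_{\mathcal W}=O(\ell^{-1/2})$. By \eqref{alg} and Gronwall's inequality, the solution with the same data satisfies $\|u-u^{app}\|_{H^\sigma}=O(\ell^{-1})$ there. Thus $\|\du_0\|_{H^s}\approx\epsilon$ and $\|u(\ell T)\|_{H^s}\gtrsim\epsilon e^\Gamma$, which contradicts \eqref{m1}.

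\subsection{The high-to-low cascade}
It remains to consider $s_c\leq s<s_2$, and the endpoint $s=s_c=-\frac12$ with $\gamma>-2$, where $s=s_2$. We take
\[
c=c^b+\sum_n\mu_n^{3\delta}\phi(\xi_1/\mu_n)\phi(\xi_2/2\mu_n)\phi(\xi_3/\mu_n).
\]
For $\mu=\mu_n\to\infty$ we use the data
\[
\hat\du_0=B\big(\phi(\xi/\mu)+\phi(\xi/2\mu)\big),\qquad B=\epsilon\mu^{-s-\frac12}.
\]
At the endpoint $\epsilon$ is small and fixed. Otherwise $\epsilon=\mu^{s-s_2-\iota}$ with $\iota>0$ small. In that case $Z:=\epsilon^3\mu^{3(s_2-s)}=\mu^{-3\iota}$, and $Z/\epsilon$ grows like a power of $\mu$.

With a small constant $\tau_0$, let $T=\tau_0\mu^{-\beta-1}$ if $\gamma\neq-2$, and $T=\tau_0/\log\mu$ if $\gamma=-2$. Let $F_0=\mu^{3\delta+2}B^3$, so that $F_0\leq\epsilon^2\mu^{\beta+1}B$. If $\gamma\geq-2$ set $\varpi(\xi)=T$. If $\gamma<-2$ set $\varpi(\xi)=\la\xi\ra^{-\beta-1}$. In the latter case we also subtract from $a$ its asymptote at $+\infty$, which does not affect \eqref{m3}. Then $a\gtrsim\varpi^{-1}$ everywhere, and $a\approx\varpi^{-1}$ for $\xi\geq-1$. In all cases
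\begin{equation}\label{small}
TF_0^2\varpi(0)^2\ \text{ is bounded by a negative power of }\mu.
\end{equation}

Let $u^{lin}$ be the linear solution. For large fixed $N$ and $C_1$ we claim that
\begin{equation}\label{cb}
|\hat u-\hat u^{lin}|\leq C_1F_0\varpi(\xi)\la\xi/\mu\ra^{-N},\qquad0\leq t\leq T.
\end{equation}
We argue by continuity. The bound \eqref{cb} implies $\hat u=\hat u^{lin}+O(C_1\epsilon^2B)$ at $|\xi|\approx\mu$. The Fourier transform of the nonlinearity then has three parts.

\emph{The $n$-th summand $F(t,\xi)$.} It is $O(F_0)$ and supported in $|\xi|\lesssim\mu$, which suffices if $\gamma\geq-2$. If $\gamma<-2$, the equation gives $|\partial_t\hat u|\lesssim\mu^{\beta+1}B$ at $\xi\approx\mu$. Hence $|\partial_tF|\lesssim\mu^{\beta+1}F_0$. After an integration by parts, the Duhamel integral of $F$ equals
\begin{equation}\label{ibp}
\frac{(e^{-ita(\xi)}-1)F(0,\xi)+O(\tau_0F_0)}{a(\xi)}=O(F_0\varpi).
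\end{equation}

\emph{The $c^b$ terms containing $u^{lin}$.} These are $O(F_0)$ and supported at $\xi\approx\mu$, where $T\lesssim\varpi$.

\emph{The remaining terms.} These are cubic in $u-u^{lin}$, with all inputs of some size $\lambda$. For $c^b$, the Duhamel integral relative to the right side of \eqref{cb} is
\[
\lesssim C_1^2T\lambda^{3\delta+2}F_0^2\varpi(\lambda)^2\la\lambda/\mu\ra^{-2N}.
\]
This is largest at $\lambda=1$ or at $\lambda=\mu$, so it is $o(1)+O(C_1^2\epsilon^6)$. The summands with $n'<n$ have $\lambda\lesssim\log\mu$, and contribute $o(1)$ by \eqref{small}. Those with $n'>n$ have $\lambda\gtrsim e^\mu$, and contribute $o(1)$ by the decay in \eqref{cb}.

This proves \eqref{cb}. It also shows that only $F$ matters for $|\xi|\ll\mu$, where $F(0,\xi)\approx F_0$.

\medskip
If $\gamma\geq-2$ and the output satisfies $0\leq\xi\ll\mu$, then the resonance function in $F$ has size at most
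\[
\int_0^{\xi_1-\xi}\!\!\int_0^{\xi_3-\xi}a''(\xi+t_1+t_2)\,dt\lesssim\int_0^{3\mu}\la t\ra^{\gamma+1}dt\lesssim\tau_0/T.
\]
So there is no cancellation in time, and $|\hat u(T,\xi)|\gtrsim TF_0$ for these $\xi$. If $s<s_2$, this gives $\|u(T)\|_{H^s}\gtrsim Z/\log\mu\gg\epsilon$. At the endpoint it gives $\|u(T)\|_{H^{-1/2}}\gtrsim\epsilon^3\sqrt{\log\mu}$. In both cases \eqref{m1} fails.

If $\gamma<-2$ we apply $P_0$ to \eqref{ibp}. Since $a'\neq0$, the oscillating term decays in time on $|x|\leq1$. Hence $|P_0u|\gtrsim F_0$ for $|x|\leq1$ and $1\ll t\leq T$. At $\xi\approx\mu$ we have $\hat u=\hat\du_0+O((\tau_0+C_1\epsilon^2)B)$. So for some $l$ with $\xi^l\approx\mu$, the $L^2$ norm of $u_l(t)$ on $|x|\leq1$ stays $\gtrsim\epsilon\mu^{-s}$. Therefore
\[
\|\partial_x(P_0u\,\bar u_l)\|_2\gtrsim T^{\frac12}F_0\,\epsilon\mu^{1-s}\approx Z\epsilon\mu^{1-s}.
\]
Since $V_{0l}\approx1$ and $Z/\epsilon\to\infty$, the bound \eqref{m3} fails. This completes the proof of Theorem~\ref{t:neg}.\qed

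\end{document}
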